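\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uhp}{\mathbb H}
\newcommand{\kb}{{\bm k}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frg}{\mathfrak g}
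\newcommand{\frn}{\mathfrak n}
\newcommand{\Low}{\mathbf L}
\newcommand{\G}{\mathbf G}
\newcommand{\Amod}[1]{A^{\mathrm{mod}}_{#1}}
\newcommand{\KGr}{\mathsf{Gr}^{\mathsf K}}
\newcommand{\BGr}{\mathsf{Gr}^{\mathsf B}}
\newcommand{\ThK}{\widehat\Theta^{\mathsf K}_{\calV}}
\newcommand{\ThB}{\widehat\Theta^{\mathsf B}_{\calV}}
\newcommand{\CH}{\widehat{\mathsf{CH}}{}^1_{\C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Pet}{\mathrm{Pet}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the difference of two arithmetic theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehlen and Sankaran proved that the arithmetic theta functions formed with Kudla's and with Bruinier's Green functions on a unitary Shimura variety differ by a non-holomorphic modular form that is orthogonal to cusp forms. We give a short proof, valid in every dimension and on the toroidal compactification.

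A weighted Cauchy integral provides a bounded section of the Maa\ss{} lowering operator. Poisson summation shows that the Siegel theta function is itself a Green function for a boundary divisor. The theorem follows by applying the section to this Green function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Ehlen and Sankaran \cite{ES}. A special divisor on a Shimura variety of type $U(n-1,1)$ carries two natural Green functions, due to Kudla \cite{Kud} and to Bruinier \cite{Bru}. Each choice leads to a generating series of arithmetic divisors, and the theorem asserts that the difference of the two series is modular.

At a fixed point $z$ of the Shimura variety, Ehlen and Sankaran identify this difference with a preimage of the Siegel theta function under the lowering operator $\Low$. Their preimage comes from sheaf cohomology and carries no information about its dependence on $z$, so that a second, indirect argument is needed to reach the arithmetic Chow group. We construct the preimage by an explicit integral, which comes with an estimate. Regularity in $z$, including at the boundary, is then inherited from the theta function.

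Here are the statements. Write $\tau=u+iv\in\uhp$ and $q=e^{2\pi i\tau}$. Let $\Amod{k}$ and $A^!_k$ be the spaces of smooth vector-valued forms of weight $k$ with moderate and with exponential growth that are recalled in Section \ref{sec:spaces}. There we also define a norm $\|\cdot\|$ on $\Amod{k}$.

\begin{theorem}\label{thm:introG}
For each $\kappa\in\frac12\Z$ there are a linear map $\G\colon\Amod{\kappa-2}\to A^!_\kappa$ and a constant $C$ such that $\Low\G f=-f$, the form $\G f$ is orthogonal to cusp forms, and
\[
 |\G f(\tau)|\le Ce^{Cv}\,\|f\|\qquad\text{for } v\ge\tfrac12 .
\]
\end{theorem}

Next let $\Theta(\tau,z)$ be the Siegel theta function of an even lattice of signature $(p,2)$. Denote the two families of Green functions by $\KGr(m,v)$ and $\BGr(m)$, and let $\varphi_0^\vee$ be the functional $\varphi\mapsto\varphi(0)$. With $\G$ normalized as in Theorem \ref{thm:G}, Stokes' theorem gives the following form of \cite[Theorem 1.3]{ES}.

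\begin{theorem}\label{thm:introArch}
In weight $\kappa=p/2+1$ we have
\[
 \G\Theta(\cdot,z)\ =\ -\log v\cdot\varphi_0^\vee+\sum_{m\in\Q}\big(\KGr(m,v)-\BGr(m)\big)(z)\,q^m .
\]
\end{theorem}

Finally, let $\kb$ be an imaginary quadratic field of odd discriminant, and let $\calV$ be a Hermitian space over $\kb$ of signature $(n-1,1)$, $n\ge1$, containing a self-dual lattice. Let $\calM^*_\calV$ be the compactified integral model of the associated Shimura variety. The arithmetic theta functions $\ThK$ and $\ThB$ are formal series with coefficients in $\CH(\calM^*_\calV)\otimes\calS^\vee$, where $\calS$ is a subrepresentation of the Weil representation; see Section \ref{sec:classes}. The main result is \cite[Theorem 1.4]{ES}, stated there in detail as Theorems 4.13 and 4.18.

\begin{theorem}[Ehlen--Sankaran]\label{thm:introMain}
The series $\ThK-\ThB$ transforms as a modular form of weight $n$ with values in $\CH(\calM^*_\calV)\otimes\calS^\vee$, and it is orthogonal to all holomorphic cusp forms.
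\end{theorem}

Each boundary component $B$ has a holomorphic theta series $\Theta_B$ of weight $n-2$, and our proof amounts to the identity
\[
 \ThK-\ThB\ =\ \G\Big(\frac1{4\pi}\sum_B\Theta_B\cdot[B],\ \Theta\Big).
\]
Lemma \ref{lem:boundary} says that the pair on the right is an arithmetic divisor with coefficients in the normed space $\Amod{n-2}$. A bounded operator preserves this property. The precise result is Theorem \ref{thm:main}; Remark \ref{rem:type} corrects one decay rate in the formulation of \cite{ES}.

\subsection*{Relation to earlier work}
The proof in \cite{ES} uses a Dolbeault lemma for log-singular forms, truncated Poincar\'e series, the Kudla--Millson theta form and its growth at the boundary, and the $dd^c$-lemma together with a regularity theorem for log-log forms. It ends with a separate argument for the constants lost by $dd^c$. None of this is needed here. The boundary asymptotics of the individual Green functions \cite{How,BHY} enter only to define $\ThK$ and $\ThB$ separately, and are not used in the treatment of their difference.

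We keep two ideas from \cite{ES}: the normalization of the preimage, and the computation of its Fourier coefficients by Stokes' theorem, which builds on Bruinier--Funke \cite{BF}. Both are carried out in full below. Our kernel is the half-plane version of the weighted Cauchy kernel of Charpentier \cite{Cha} and Berndtsson--Andersson \cite{BA}; Poincar\'e series of such kernels go back to Petersson \cite{Pet}. Multiplying by a power of $\Delta$ is a concrete form of the twist by the cusps in \cite[Theorem 3.7]{BF}. Poisson summation along an isotropic line is a standard device, cf.\ \cite[\S5]{Bor1}.

Among later works, Funke and Hofmann \cite{FH} deduce a pointwise statement for $U(p,q)$ from \cite[Theorem 1.1]{ES}, and Qiu \cite{Qiu} proves an analogue for compact unitary Shimura varieties over CM fields. In \cite{BHKRY}, Theorem \ref{thm:introMain} is used to pass from the modularity of $\ThB$ to that of $\ThK$.

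\section{Cauchy integrals and the lowering operator}\label{sec:lowering}

\subsection{Spaces of forms and a norm}\label{sec:spaces}
Let $(L,Q)$ be an even lattice of level $N$ with dual $L'$. The space $S(L)$ of functions on $L'/L$ carries the Weil representation of $\Mp_2(\Z)$, which is unitary with finite image; our conventions are those of \cite[\S2.1]{ES}. Fix $\kappa\in\frac12\Z$ and a subrepresentation $W\subset S(L)$ on which the centre acts trivially under the slash operator of weight $2-\kappa$. This is no restriction, as every form of that weight takes values in the largest such $W$.

Forms of weight $2-\kappa$ will take values in $W$, and forms of weights $\kappa$ and $\kappa-2$ in $W^\vee$. Products are formed by contraction, and complex conjugation interchanges $W$ and $W^\vee$. We write Fourier expansions as
\[
 f(\tau)=\sum_{m\in N^{-1}\Z}c_f(m,v)\,q^m .
\]
The lowering operator $\Low=-2iv^2\,\partial/\partial\bar\tau$ acts on the coefficients as $v^2\,d/dv$. Let $M^!_\kappa\supset S_\kappa$ be the spaces of weakly holomorphic forms and of cusp forms.

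\begin{definition}[{\cite[\S2.5]{ES}}]\label{def:spaces}
A smooth form $f$ of weight $\kappa-2$ lies in $\Amod{\kappa-2}$ if
\begin{enumerate}
\item $f$ and each of its derivatives in $u,v$ grow at most polynomially as $v\to\infty$, and
\item $c_f(0,v)$ is a finite linear combination of rational powers of $v$, up to a remainder $O(e^{-cv})$ with $c>0$.
\end{enumerate}
A smooth form $F$ of weight $\kappa$ lies in $A^!_\kappa$ if $F=O(e^{Cv})$ for some $C$ and $\Low F\in\Amod{\kappa-2}$.
\end{definition}

If $I(T)=c+a_0\log T+\sum_{i=1}^r a_iT^{\beta_i}+o(1)$ as $T\to\infty$, with all $\beta_i>0$, we call $\fp I(T):=c$ its \emph{finite part}. Let $\calF_T$ be the standard fundamental domain of $\SL_2(\Z)$ cut off at height $T$, and let $d\mu=v^{-2}du\,dv$. For forms of opposite weights, put
\[
 \langle G,f\rangle^{\reg}:=\fp\int_{\calF_T}Gf\,d\mu .
\]
Whenever we use this notation, $\int_0^1Gf\,du$ is a finite combination of powers of $v$ up to an exponentially small error. The definition then agrees with the regularization of \cite{Bor1,ES}, because both assign to $\int_1^\infty v^{\beta-1}dv$ the value $-1/\beta$ if $\beta\neq0$, and $0$ if $\beta=0$.

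Set $\epsilon=1/N$. For $f\in\Amod{\kappa-2}$ define
\[
 \|f\|_0:=\sup_{v\ge1/2}e^{-\epsilon v}|f(\tau)|,\qquad
 J(f):=\fp\int_1^Tc_f(0,t)\,\frac{dt}{t^2},\qquad
 \|f\|:=\|f\|_0+|J(f)| .
\]

\begin{lemma}\label{lem:estimates}
Let $F\in A^!_\kappa$, and put $f=-\Low F$ and $M=\|f\|+\sup_{1/2\le v\le1}|F(\tau)|$.
\begin{enumerate}
\item For $m\le0$, the finite part $a_F(m):=\fp c_F(m,T)$ exists and $|a_F(m)|\le2M$. If $F=O(e^{2\pi dv})$, then $a_F(m)=0$ for $m<-d$.
\item Let $G=\sum_{j\neq0}c_G(j,v)q^j$ be a $W$-valued series, invariant under the slash action of translations, with $\sum_j|c_G(j,v)q^j|\ll e^{-2\epsilon v}$ for $v\ge1$. Then for $v\geq 1$,
\[
 \int_0^1GF\,du=\sum_{j>0}c_G(j,v)\,a_F(-j)+O_G(Me^{-\epsilon v}).
\]
\item For $g\in S_\kappa$, the limit $\langle F,g\rangle_{\Pet}:=\lim_{T\to\infty}\int_{\calF_T}F\bar g\,v^\kappa d\mu$ exists and is $O_g(M)$.
\end{enumerate}
\end{lemma}

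\begin{proof}
The equation $\Low F=-f$ means that
\begin{equation}\label{eq:ode}
 c_F(m,v)-c_F(m,T)=\int_v^Tc_f(m,t)\,\frac{dt}{t^2}.
\end{equation}
Moreover $|c_F(m,1)|\le Me^{2\pi m}$, and $|c_f(m,t)|\le Me^{(2\pi m+\epsilon)t}$ for $t\ge1$. Hence $a_F(0)=c_F(0,1)-J(f)$, while for $m<0$ the finite part is an ordinary limit. Part (i) follows.

Put $a_F(m)=0$ for $m>0$. Applying \eqref{eq:ode} on $[v,\infty)$ if $m<0$, and on $[1,v]$ if $m>0$, gives
\[
 |c_F(m,v)-a_F(m)|\le2Me^{(2\pi m+\epsilon)v}\qquad(m\neq0,\ v\ge1).
\]
Since $\int_0^1GF\,du=\sum_jc_G(j,v)c_F(-j,v)$, this proves (ii). For (iii), apply (ii) to $G=v^\kappa\bar g$, which has only terms with $j<0$.
\end{proof}

\subsection{Principal parts and harmonic Maa\ss{} forms}\label{sec:harmonic}
Let $\mathsf{Sing}$ be the space of finite sums $\sum_{m\le0}a(m)q^m$, with $a(m)\in W^\vee$, that are invariant under the slash action of translations. The \emph{principal part} of $F\in A^!_\kappa$ is
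\[
 P(F):=\sum_{m\le0}a_F(m)\,q^m\in\mathsf{Sing}.
\]
Fix a subspace $U$ with $\mathsf{Sing}=P(M^!_\kappa)\oplus U$. It is the image of the splitting called $\eta$ in \cite{ES}.

Let $W_m\subset W$ consist of the functions supported where $Q\equiv m\bmod\Z$. An $m$'th Fourier coefficient with values in $W^\vee$ is determined by its restriction to $W_m$. For $\varphi\in W_m$, let $F_{m,\varphi}$ be the harmonic Maa\ss{} form of weight $2-\kappa$ with an expansion
\begin{equation}\label{eq:Fm}
 F_{m,\varphi}=q^{-m}\varphi+\sum_{j\ge0}b(j)\,q^j+\sum_{j<0}b(j)\,\Gamma(\kappa-1,4\pi|j|v)\,q^j
\end{equation}
that satisfies
\begin{equation}\label{eq:normalization}
 \sum_{j\ge0}b(j)\,a(-j)=0\qquad\text{for all }\ \sum_{j\le0}a(j)q^j\in U.
\end{equation}
By \eqref{eq:Fm} we have $\Low F_{m,\varphi}=v^\kappa\bar g$ for some $g\in S_\kappa$. We write $F_m$ for the map $\varphi\mapsto F_{m,\varphi}$, extended by zero on $W_m^\perp$.

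These forms are part of the definition of Bruinier's Green functions, and their existence is standard. Forms of the shape \eqref{eq:Fm} exist by \cite[Proposition 3.11]{BF}, and any two differ by a holomorphic modular form. By Borcherds' duality \cite[Theorem 3.1]{Bor2}, the pairing in \eqref{eq:normalization} identifies $U$ with the dual of the space of holomorphic forms of weight $2-\kappa$. Thus \eqref{eq:normalization} singles out one form, and $U=0$ when $\kappa>2$.

\subsection{A weighted Cauchy integral}

\begin{lemma}\label{lem:cauchy}
Let $k>2$, and let $h$ be a smooth $W^\vee$-valued form of weight $k-2$ with $v^{k/2-1}|h(\tau)|\le M$ on $\uhp$. Then
\[
 H(\tau):=\frac1{2\pi i}\int_{\uhp}K(\tau,\tau')\,h(\tau')\,d\mu(\tau'),\qquad
 K(\tau,\tau'):=\frac1{\tau-\tau'}\left(\frac{\tau'-\overline{\tau'}}{\tau-\overline{\tau'}}\right)^{k-1},
\]
is a smooth form of weight $k$ satisfying $\Low H=-h$ and $v^{k/2}|H(\tau)|\ll_kM$.
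\end{lemma}

\begin{proof}
The fraction in parentheses has positive real part, and we use the principal branch of its power. In the disc coordinate $\zeta=(\tau'-\tau)/(\tau'-\bar\tau)$, with $dA$ denoting Lebesgue measure, we have
\[
 v^{k/2}\,|K(\tau,\tau')|\,(v')^{1-k/2}=\frac{(1-|\zeta|^2)^{k/2}}{2|\zeta|},\qquad
 d\mu(\tau')=\frac{4\,dA(\zeta)}{(1-|\zeta|^2)^2}.
\]
So the integral converges absolutely, and $v^{k/2}|H|\le2M\int_0^1(1-t^2)^{k/2-2}dt<\infty$.

For $(\gamma,\phi)\in\Mp_2(\Z)$, the identity $\gamma\tau-\gamma\tau'=(\tau-\tau')\phi(\tau)^{-2}\phi(\tau')^{-2}$ and its analogues for $\overline{\tau'}$ give
\[
 K(\gamma\tau,\gamma\tau')=\phi(\tau)^{2k}\,\phi(\tau')^{4-2k}\,K(\tau,\tau').
\]
The branches match, as one sees by letting $\tau\to\tau'$. Hence $H$ has weight $k$.

Finally, $K(\tau,\tau')-(\tau-\tau')^{-1}$ is holomorphic in $\tau$. Near a given point, $H$ therefore differs by a holomorphic function from
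\[
 \frac1{2\pi i}\int\frac{\chi(\tau')\,h(\tau')\,(v')^{-2}}{\tau-\tau'}\,dA(\tau'),
\]
where $\chi\in C_c^\infty(\uhp)$ equals $1$ near that point. By the Cauchy--Pompeiu formula, $H$ is smooth and $\partial H/\partial\bar\tau=h/(2iv^2)$.
\end{proof}

\subsection{A bounded section and its Fourier coefficients}
We can now prove Theorem \ref{thm:introG} in a more precise form.

\begin{theorem}\label{thm:G}
For $f\in\Amod{\kappa-2}$ there is a unique $\G f\in A^!_\kappa$ with
\[
 \Low\G f=-f,\qquad P(\G f)\in U,\qquad\langle\G f,g\rangle_{\Pet}=0\quad\text{for all }g\in S_\kappa .
\]
The map $\G$ is linear, and there is a constant $C$, independent of $f$, such that
\begin{equation}\label{eq:bound}
 |\G f(\tau)|\le Ce^{Cv}\,\|f\|\qquad(v\ge\tfrac12).
\end{equation}
In particular, $f\mapsto\G f(\tau)$ and $f\mapsto c_{\G f}(m,v)$ are bounded linear maps, locally uniformly for $\tau\in\uhp$.
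\end{theorem}

\begin{proof}
The difference of two solutions is weakly holomorphic with principal part in $U$. It is therefore a cusp form orthogonal to itself. This gives uniqueness, and with it linearity.

Let $\Delta$ be the discriminant cusp form, which has no zeros on $\uhp$. Choose an integer $d\ge1$ with $k:=\kappa+12d>2$, and put $h=\Delta^df$. The function $v^{k/2-1}|h|$ is $\SL_2(\Z)$-invariant and is $O(\|f\|)$ on the fundamental domain. With $H$ as in Lemma \ref{lem:cauchy}, the form $F=\Delta^{-d}H$ thus satisfies $\Low F=-f$, and $|F|\ll e^{2\pi dv}\|f\|$ for $v\ge\frac12$.

Fix a linear map $\psi\colon\mathsf{Sing}\to M^!_\kappa$ such that $a-P(\psi(a))\in U$ for all $a$, and an orthonormal basis $(g_i)$ of $S_\kappa$. Put
\[
 \tilde F:=F-\psi(P(F)),\qquad\G f:=\tilde F-\sum_i\langle\tilde F,g_i\rangle_{\Pet}\,g_i .
\]
This form has the three required properties. By Lemma \ref{lem:estimates}(i), $P(F)$ lies in a fixed finite-dimensional space and has size $O(\|f\|)$, so $\tilde F$ satisfies a bound of the form \eqref{eq:bound}. By Lemma \ref{lem:estimates}(iii), so does $\G f$. The last assertion follows from \eqref{eq:bound} and modularity.
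\end{proof}

\begin{proposition}\label{prop:coeff}
For $f\in\Amod{\kappa-2}$, $m\in\Q$ and $\varphi\in W_m$,
\[
 c_{\G f}(m,v)(\varphi)=\fp\left(\int_v^Tc_f(m,t)(\varphi)\,\frac{dt}{t^2}-\int_{\calF_T}F_{m,\varphi}\,f\,d\mu\right).
\]
\end{proposition}

\begin{proof}
Let $F=\G f$. Stokes' theorem for the invariant $1$-form $F_{m,\varphi}F\,d\tau$ reads
\[
 \int_{\calF_T}(\Low F_{m,\varphi})\,F\,d\mu-\int_{\calF_T}F_{m,\varphi}\,f\,d\mu=\int_0^1(F_{m,\varphi}F)(u+iT)\,du .
\]
The first integral tends to $0$, because $F$ is orthogonal to cusp forms. On the right, apply Lemma \ref{lem:estimates}(ii) to $G=F_{m,\varphi}-q^{-m}\varphi-b(0)$; by \eqref{eq:Fm}, the absolute values of its terms have sum $O(v^Ce^{-2\pi v/N})$. We get
\[
 -\int_{\calF_T}F_{m,\varphi}\,f\,d\mu=c_F(m,T)(\varphi)+b(0)\,c_F(0,T)+\sum_{j>0}b(j)\,a_F(-j)+o(1).
\]
After adding \eqref{eq:ode}, the finite part in the statement is seen to equal
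\[
 c_F(m,v)(\varphi)+\sum_{j\ge0}b(j)\,a_F(-j).
\]
The sum vanishes by \eqref{eq:normalization}, since $P(F)\in U$.
\end{proof}

\begin{remark}
In the notation of \cite{ES} we have $\G=-\Low^\sharp$. For large $T$, the first integral in Proposition \ref{prop:coeff} is the unfolding of $\int_{\calF_T}P_{m,v}f\,d\mu$, where $P_{m,v}$ is their truncated Poincar\'e series. So we have also recovered \cite[Theorem 1.1]{ES}, in all weights.
\end{remark}

\section{The Siegel theta function and the two Green functions}\label{sec:arch}

Suppose now that $L$ has signature $(p,2)$, and take $\kappa=p/2+1$. For a negative definite plane $z\subset L\otimes\R$, let $R(x,z)=-2Q(\mathrm{pr}_zx)$ and $Q_z(x)=Q(x)+R(x,z)$. The form $Q_z$ is positive definite, and $|Q|\le Q_z$. The Siegel theta function
\[
 \Theta(\tau,z)(\varphi)=v\sum_{x\in L'}\varphi(x)\,e^{-2\pi vR(x,z)}q^{Q(x)}
 =v\sum_{x\in L'}\varphi(x)\,e^{2\pi iuQ(x)-2\pi vQ_z(x)}
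\]
has weight $\kappa-2$ in $\tau$. Differentiating termwise gives, uniformly in $z$,
\begin{equation}\label{eq:tauder}
 |\partial_u^i\partial_v^j\Theta(\tau,z)|\ll_{i,j}v\sum_{x\in L'}e^{-Q_z(x)}\qquad(v\ge\tfrac12).
\end{equation}
Locally uniformly in $z$, the function $\Theta-v\varphi_0^\vee$ and all its derivatives in $\tau$ and $z$ are $O(e^{-cv})$. By Taylor's formula, $z\mapsto\Theta(\cdot,z)$ is therefore a \emph{smooth map into the normed space} $\Amod{\kappa-2}$.

Let $Z(m)$ be the locus of $z$ that are orthogonal to some nonzero $x\in L'$ with $Q(x)=m$. Outside $Z(m)$, the Green functions of Kudla and Bruinier are defined by
\[
 \KGr(m,v)(z)(\varphi)=\sum_{\substack{0\neq x\in L'\\Q(x)=m}}\varphi(x)\int_v^\infty e^{-2\pi tR(x,z)}\,\frac{dt}t,
 \qquad
 \BGr(m)(z)=\langle F_m,\Theta(\cdot,z)\rangle^{\reg}.
\]

\begin{proof}[Proof of Theorem \ref{thm:introArch}]
Apply Proposition \ref{prop:coeff} to $f=\Theta(\cdot,z)$ with $z\notin Z(m)$. In the first integral, the vectors $x\neq0$ contribute $\KGr(m,v)(z)$. The vector $x=0$ occurs only for $m=0$, and contributes $-\log v\cdot\varphi_0^\vee$. Hence
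\begin{equation}\label{eq:archcoeff}
 c_{\G\Theta(\cdot,z)}(m,v)=\KGr(m,v)(z)-\BGr(m)(z)-\delta_{m,0}\log v\cdot\varphi_0^\vee .
\end{equation}
By Theorem \ref{thm:G}, the left side is smooth in $z$ everywhere. So the difference of the Green functions extends smoothly across $Z(m)$, and \eqref{eq:archcoeff} holds for this extension at every $z$.
\end{proof}

\section{Arithmetic generating series in the unitary case}

Let $\kb\subset\C$ and $\calV$ be as in the introduction, with ring of integers $o_\kb$ and discriminant $d_\kb$. The Hermitian form is linear in its first variable, and $Q(x)=(x,x)$ is a quadratic form of signature $(2n-2,2)$.

\subsection{The Shimura variety near its boundary}\label{sec:charts}
For the stacks $\calM_\calV\subset\calM^*_\calV$ we refer to \cite{How} and \cite[\S4.1]{ES}. We only need the following description of their complex points $X\subset X^*$; see \cite[\S3]{How} or \cite[\S4]{BHY}. Analytic statements on these orbifolds refer to uniformizing charts.

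The space $X^*$ is compact. Each component of $X$ is a quotient of the ball of negative lines in $\calV\otimes\R$ by a group acting through $\Aut(\calL)$, for a self-dual lattice $\calL\subset\calV$. Its boundary components $B$, if there are any, correspond to the orbits of isotropic direct summands $\frn\subset\calL$ of rank one.

Write $\frn=\frc\ell$ with $\frc$ a fractional ideal, and choose an isotropic $\ell'\in\calV$ with $(\ell,\ell')=1$. The space $V_0=\{\ell,\ell'\}^\perp\otimes\R\cong\C^{n-2}$ is positive definite. Each negative line has a unique generator
\[
 z=iw\,\ell+\sigma+\ell',\qquad w\in\C,\quad\sigma\in V_0,\quad Y:=-(z,z)=2\Im w-|\sigma|^2>0 .
\]
For $t\in\R$, the transvection $x\mapsto x+it(x,\ell)\ell$ sends $w$ to $w+t$. Self-duality gives $(\calL,\ell)=\bar\frc^{-1}$, so it preserves $\calL$ exactly when $it\in\frc\bar\frc$. As $d_\kb$ is odd, this means $t\in r\Z$, where
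\[
 r=\mathrm N(\frc)\sqrt{|d_\kb|}=2\operatorname{vol}(\C/\frc).
\]
The functions $q_B=e^{2\pi iw/r}$ and $\sigma$ are local coordinates on $X^*$, in which $B$ is given by $q_B=0$. Note that
\begin{equation}\label{eq:logq}
 -\frac1{4\pi}\log|q_B|^2=\frac{Y+|\sigma|^2}{2r}.
\end{equation}

A \emph{boundary chart} is a region of these coordinates where $\Re w$ and $\sigma$ are bounded and $Y$ is large. Finitely many such charts cover a neighbourhood of the boundary. Call a smooth function $h$ on a boundary chart, with values in a normed space, \emph{tame} if
\[
 Y^{i+j}\,\|\partial_w^i\partial_{\bar w}^jD\,h\|=O(\log Y)
\]
for all $i,j\ge0$ and every partial derivative $D$, of any order, in $\sigma$ and $\bar\sigma$. Call it \emph{negligible} if it and all its derivatives are $O(Y^{-A})$ for every $A$. Negligible functions, functions that extend smoothly across $B$, and $\log Y$ are all tame.

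By \eqref{eq:logq}, a tame scalar function $h$ has log-log singularities in the sense of \cite[\S7]{BKK}. Indeed, $h$, $\partial h$, $\bar\partial h$ and $\partial\bar\partial h$ have coefficients $O(\log|\log|q_B||)$ with respect to $dq_B/(q_B\log|q_B|)$, the $d\sigma_j$, and their conjugates.

We also record the majorant in these coordinates. For $x=a\ell+\lambda+b\ell'$ with $\lambda\in V_0$, put $a'=a+(\lambda,\sigma)-b(i\Re w+\frac12|\sigma|^2)$. Then $(x,z)=a'-\frac12bY$ and $Q(x)=2\Re(a'\bar b)+|\lambda-b\sigma|^2$. Since $R(x,z)=2|(x,z)|^2/Y$, we obtain, on a boundary chart,
\begin{equation}\label{eq:majorant}
 Q_z(x)=\frac2Y|a'|^2+|\lambda-b\sigma|^2+\frac Y2|b|^2\ \gg\ \frac{|x|^2}Y+Y|b|^2 .
\end{equation}
Here $|x|$ is a fixed Euclidean norm. The inequality holds because $(a,\lambda,b)\mapsto(a',\lambda-b\sigma,b)$ is unipotent with bounded entries.

\subsection{The two arithmetic theta functions}\label{sec:classes}
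Let $\calL'$ be the dual of $\calL$ with respect to $Q$, and let $\calS\subset S(\calL)$ be the space of functions invariant under the automorphisms of the quadratic module $\calL'/\calL$. This representation is the same for all components of $X$. We apply Sections \ref{sec:lowering} and \ref{sec:arch} with $\kappa=n$ and $W=\calS$, regarding negative lines as negative planes. Then $\Theta$, $\KGr(m,v)$ and $\BGr(m)$ descend to $X$.\footnote{For $n\le2$ the forms $F_m$ depend on a choice, and taking $W=\calS$ amounts to making it equivariantly. If another choice on $S(\calL)$ also yields functions $\BGr(m)$ that descend, the same proof applies: let $W$ consist of all even functions, and restrict to $\calS$ after applying $\G$.}

To a boundary component $B$ one attaches the holomorphic theta series of weight $n-2$
\[
 \Theta_B(\tau)(\varphi)=\sum_{x\in(\calL'\cap\frn^\perp)/\frn}\varphi(x)\,q^{Q(x)}=\sum_{m\ge0}\mu_B(m)(\varphi)\,q^m,
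\]
where $\frn^\perp$ is taken in $\calV$, and the multiplicities $\eta_B(m)=\frac1{4\pi}\langle F_m,\Theta_B\rangle^{\reg}$. Proposition \ref{prop:coeff} gives at once
\begin{equation}\label{eq:bdycoeff}
 \frac1{4\pi}\,c_{\G\Theta_B}(m,v)=\frac{\mu_B(m)}{4\pi v}-\eta_B(m).
\end{equation}

Let $\calZ^*(m)$ be the closure in $\calM^*_\calV$ of the $\calS^\vee$-valued Kudla--Rapoport divisor, which is zero for $m\le0$, and let $\widehat\omega$ be the metrized tautological bundle. Both will cancel in the difference. The group $\CH(\calM^*_\calV)$ consists of classes of divisors with Green functions that may have log-log singularities at the boundary. As in \cite[\S4.3]{ES}, one sets
\begin{align*}
 \widehat\calZ^{\mathsf K}(m,v)&=\Big(\calZ^*(m)+\sum_B\frac{\mu_B(m)}{4\pi v}[B],\ \KGr(m,v)\Big)-\delta_{m,0}\big(\widehat\omega+(0,\log v)\big)\otimes\varphi_0^\vee,\\
 \widehat\calZ^{\mathsf B}(m)&=\Big(\calZ^*(m)+\sum_B\eta_B(m)[B],\ \BGr(m)\Big)-\delta_{m,0}\,\widehat\omega\otimes\varphi_0^\vee,
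\end{align*}
and
\[
 \ThK=\sum_m\widehat\calZ^{\mathsf K}(m,v)\,q^m,\qquad\ThB=\sum_m\widehat\calZ^{\mathsf B}(m)\,q^m .
\]

\begin{definition}[{\cite[Definition 4.11 and \S4.5]{ES}}]\label{def:modular}
A series $\sum_m\widehat\phi_m(v)q^m$ with coefficients in $\CH(\calM^*_\calV)\otimes\calS^\vee$ \emph{transforms as a modular form of weight $n$} if
\[
 \widehat\phi_m(v)=\sum_i\widehat\calZ_i\otimes c_{f_i}(m,v)+\big(0,g_m(v,\cdot)\big)
\]
for finitely many classes $\widehat\calZ_i$ and smooth forms $f_i$ of weight $n$, and there is a function $s\colon\uhp\times X\to\calS^\vee$ with the following properties.
\begin{enumerate}
\item Each $g_m$ is smooth in $(v,z)$. For fixed $\tau$, the functions $g_m(v,\cdot)$ and $s(\tau,\cdot)$ are smooth on $X$ and have, together with their derivatives, at most log-log singularities at the boundary.
\item For each smooth form $\alpha$ of top degree on $X^*$, the integral $s_\alpha(\tau):=\int_Xs(\tau,z)\,\alpha$ is a smooth form of weight $n$, and
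\[
 s_\alpha(\tau)=\lim_{T\to\infty}\sum_{|m|\le T}\Big(\int_Xg_m(v,z)\,\alpha\Big)q^m .
\]
\end{enumerate}
Its Petersson product with $g\in S_n$ is the class $\sum_i\langle f_i,g\rangle_{\Pet}\,\widehat\calZ_i+\big(0,\langle s(\cdot,z),g\rangle_{\Pet}\big)$.
\end{definition}

\subsection{Modularity and holomorphic projection}
For each $B$, a smooth metric on $\mathcal O(B)$ gives a Green function $\frg_B$. It is smooth on $X^*\setminus B$, and $\frg_B+\log|q_B|^2$ is smooth near $B$. Put $\widehat{[B]}=([B],\frg_B)$ and
\[
 E(\tau,z):=\Theta(\tau,z)-\frac1{4\pi}\sum_B\frg_B(z)\,\Theta_B(\tau).
\]
Everything we need to know about the boundary is contained in the next lemma, which is proved after the theorem.

\begin{lemma}\label{lem:boundary}
The map $z\mapsto E(\cdot,z)$ from $X$ to the normed space $\Amod{n-2}$ is smooth, and it is tame on each boundary chart.
\end{lemma}

\begin{theorem}\label{thm:main}
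The series $\ThK-\ThB$ transforms as a modular form of weight $n$. Explicitly,
\[
 \ThK-\ThB=\frac1{4\pi}\sum_B\widehat{[B]}\otimes\G\Theta_B+(0,s),\qquad\text{where }s(\cdot,z):=\G E(\cdot,z).
\]
Its Petersson product with every cusp form in $S_n$ vanishes. The forms $\G\Theta_B$ and $s(\cdot,z)$ lie in $A^!_n$. Each $s_\alpha$ grows at most exponentially, and $\Low s_\alpha$ and all its derivatives grow at most polynomially.
\end{theorem}

\begin{proof}
Let $g_m(v,z)$ be the $m$'th Fourier coefficient of $s(\cdot,z)$. By \eqref{eq:archcoeff} and \eqref{eq:bdycoeff},
\[
 \widehat\calZ^{\mathsf K}(m,v)-\widehat\calZ^{\mathsf B}(m)=\frac1{4\pi}\sum_B\widehat{[B]}\otimes c_{\G\Theta_B}(m,v)+\big(0,g_m(v,\cdot)\big).
\]
By Theorem \ref{thm:G}, the functions $s(\tau,\cdot)$ and $g_m(v,\cdot)$ are obtained by composing $z\mapsto E(\cdot,z)$ with bounded linear maps. Lemma \ref{lem:boundary} shows that they are smooth and tame. The joint smoothness of $g_m$ in $(v,z)$ follows from \eqref{eq:ode} with $T=1$. This proves condition (i) of Definition \ref{def:modular}.

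For condition (ii), note that every power of $Y$ is integrable against $\alpha$ on a boundary chart, by \eqref{eq:logq}. In particular $\|E(\cdot,z)\|$ is integrable. By \eqref{eq:bound}, $s_\alpha$ is thus a continuous form of weight $n$ and size $O(e^{Cv})$. By \eqref{eq:tauder} and \eqref{eq:majorant}, each $\tau$-derivative of $E$ is $O(vY^n)$ on a boundary chart, and $O(v)$ on compact subsets of $X$, for $v\ge\frac12$. Hence $E_\alpha:=\int_XE\,\alpha$ is smooth, and all its derivatives grow at most polynomially. Fubini's theorem gives $\Low s_\alpha=-E_\alpha$ as distributions, so $s_\alpha$ is smooth by the ellipticity of $\partial/\partial\bar\tau$. It is therefore the sum of its Fourier series. The coefficients of this series are $\int_Xg_m\,\alpha$, again by Fubini.

Finally, every form in the image of $\G$ lies in $A^!_n$ and is orthogonal to cusp forms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
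Smoothness was observed in Section \ref{sec:arch}. On a chart at $B$, it suffices by \eqref{eq:logq} to show that $\Theta-\frac Y{2r}\Theta_B$ is tame. Write this function as $E'+E''$, where $E''$ is the part of $\Theta$ coming from the vectors $x=a\ell+\lambda+b\ell'$ with $b\neq0$. The two pieces are not modular, but $\|\cdot\|_0$ and $J$ make sense for them. Throughout we take $v\ge\frac12$. As $\sigma$ is bounded, negligibility may be tested in the coordinates $(Y,\Re w,\sigma)$.

\emph{The terms with $b\neq0$.} Here $|b|$ is bounded away from zero. Differentiation multiplies a term by at most a polynomial in $v$, $Y$ and $|x|$. By \eqref{eq:majorant}, each derivative of $E''$ is therefore $O\big((vY)^Ce^{-cvY}\big)$. Thus $E''$ is negligible for the norm $\|\cdot\|$.

\emph{The terms with $b=0$.} Now $x\in\calL'\cap\frn^\perp$, and we have $Q(x)=|\lambda|^2$ and $R(x,z)=2|a'|^2/Y$ with $a'=a+(\lambda,\sigma)$. Let $\frc^*\subset\C$ be the lattice dual to $\frc$ under $\Re(\bar\nu a)$. Since $\frc$ has covolume $r/2$, Poisson summation over $\frn$ turns the sum of these terms into
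\[
 \frac Y{2r}\sum_{x\in(\calL'\cap\frn^\perp)/\frn}\varphi(x)\,q^{|\lambda|^2}\sum_{\nu\in\frc^*}e^{-\pi Y|\nu|^2/(4v)}\,e^{2\pi i\Re(\bar\nu a')}.
\]
The terms with $\nu=0$ give exactly $\frac Y{2r}\Theta_B(\varphi)$, so $E'(\varphi)$ is the sum over $\nu\neq0$. In the outer sum, $\lambda$ runs over a lattice with finite constant multiplicity. Differentiation introduces only polynomial factors in $|\lambda|$ and $|\nu|$. Using $e^{-y}\ll_Ay^{-A}$, we see that each derivative of $E'$ is $O\big(Y(v/Y)^A\big)$ for all large $A$. Thus $E'$ is negligible for $\|\cdot\|_0$.

\emph{The functional $J$.} The constant term of $E'$ comes from $\lambda=0$:
\[
 c_{E'}(0,t)(\varphi)=t\,\vartheta(t/Y)-\frac Y{2r}\mu_B(0)(\varphi),\qquad
 \vartheta(y):=\sum_{a\ell\in\calL'}\varphi(a\ell)\,e^{-4\pi y|a|^2}.
\]
Hence
\[
 J(E')(\varphi)=\int_{1/Y}^\infty\big(\vartheta(y)-\varphi(0)\big)\frac{dy}y-\frac Y{2r}\mu_B(0)(\varphi).
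\]
This is a function of $Y$ alone, and it satisfies
\[
 Y\frac d{dY}J(E')=-\varphi_0^\vee+c_{E'}(0,1).
\]
The last term is negligible by the previous step. So $J(E')$ is the sum of $-\log Y\cdot\varphi_0^\vee$, a constant and a negligible function, and it is tame. Since $J$ commutes with differentiation in $z$, the lemma follows.
\end{proof}

\begin{remark}\label{rem:type}
In \cite[Theorem 4.13]{ES} the difference is said to be of type $A^!_n$. For the forms $s_\alpha$, Theorem \ref{thm:main} gives every condition defining that space except Definition \ref{def:spaces}(ii) for $\Low s_\alpha=-E_\alpha$. That condition needs a small amendment. The constant term of $E_\alpha(\varphi)$ is a linear polynomial in $v$ plus the remainder
\[
 v\int_X\ \sum_{x\neq0,\ Q(x)=0}\varphi(x)\,e^{-2\pi vQ_z(x)}\ \alpha .
\]
If $\alpha$ has compact support in $X$, this is $O(e^{-cv})$, and $s_\alpha\in A^!_n$. In general, \eqref{eq:logq} and \eqref{eq:majorant} bound the contribution of a boundary chart by a multiple of $v\int_1^\infty Y^ne^{-c(v/Y+Y)}dY$, so the remainder is $O(e^{-c'\sqrt v})$.

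This rate is sharp when the boundary is non-empty. Take $\alpha$ positive and let $\varphi$ be the characteristic function of $\calL$. A single nonzero $x\in\frn$ then contributes $\gg e^{-C\sqrt v}$ from the region $\sqrt v\le Y\le\sqrt v+1$. For test forms that meet the boundary, the remainder in Definition \ref{def:spaces}(ii) must therefore be read as $O(e^{-c\sqrt v})$. Theorem \ref{thm:introMain} is not affected.
\end{remark}

\end{document}
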